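# Boundary feedback for Markov additive processes with jumps in both directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latouche and Nguyen computed the stationary law of a Markov-modulated Brownian motion in $[0,b]$ whose phase is reset each time it completes a crossing of the interval. Their explicit formula requires continuous paths, positive variances, irreducible phase generators and nonzero mean drifts. We remove all four assumptions and determine the stationary law for every Markov additive input with finitely many phases. The formula reduces to finite matrix expressions when the jumps in one direction have exponential-polynomial tails, whatever the jumps in the other direction. We prove that no larger class admits a formula of scale-matrix type. We also supply the zero-drift equation that Latouche and Nguyen left open.

## 1. Known results and what is new

A *flexible* process alternates between two legs. On an up-leg it is reflected at $0$ until it reaches $b$. On a down-leg it is reflected at $b$ until it reaches $0$. The phase is reset at the end of each leg.

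Latouche and Nguyen [10, Theorems 5.1 and 6.1] found the stationary law under the four assumptions above. At zero drift their linear system is singular, and they report that the additional equation needed "has eluded us so far" [10, Remark 5.8].

The strongest related results that we know are the following.

- Ivanovs [6], building on Ivanovs and Palmowski [7], gives the potential measures of both legs for Markov additive processes (MAPs) with one-sided jumps, an irreducible phase process and no monotone phase in the direction of the jumps. This already covers zero drift, in terms of scale matrices. Phase-type jumps in the other direction can be added by fluid embedding [3].
- Mandjes, Rutgers and Scheinhardt [11] allow reducible phase processes and monotone phases in the doubly reflected process. Their jumps are one-sided and there is no feedback.
- Albrecher, Boxma, Kella and Mandjes [1] solve a related threshold model with alternating spectrally positive Lévy inputs. Noba [12] constructs scale operators for infinite phase spaces and one-sided jumps of finite activity.
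- For a single phase with two-sided jumps, Baurdoux [4] expresses the resolvent density of a leg through the resolvent density of the killed Lévy process. The stable case is explicit [9], and Fourati [5] solves the exit problem when the jumps in one direction have a rational transform.

To our knowledge, the following results are new.

1. **All inputs (Theorems 1 and 2).** For an arbitrary MAP, the potential measures of both legs, and hence the stationary law, are determined by the exit probabilities and mean occupation times of an unreflected process. No condition is imposed on jumps, moments, densities, drift or irreducibility. We require only that the legs end.
2. **Matrix formulas and their exact range (Theorems 3 and 4).** These exit quantities are evaluated for a class strictly larger than the one-sided and phase-type classes. This class is maximal for formulas of scale-matrix type.
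3. **The missing equation of [10] (Theorem 5).**

The proof of Theorem 1 uses time reversal, in the spirit of Lindley–Siegmund duality [2, Ch. XIV; 6; 15], together with Page's restart argument [13]. The auxiliary coordinates in Theorem 3 are an algebraic version of fluid embedding.

## 2. Setting and results

### 2.1 Legs

Let $(X,J)$ be a MAP with $X_0=0$. Thus $J$ is a Markov chain on $\mathcal E=\{1,\dots,n\}$ with an arbitrary generator $Q=(q_{ij})$. In each phase $X$ evolves as an arbitrary Lévy process. At a transition $i\to j$ it makes an independent jump, whose law is arbitrary and depends on $(i,j)$.

Fix $b>0$ and a discount rate $\delta\ge0$, and put $Q_\delta=Q-\delta I$. The *up-leg* from $z\in[0,b)$ is
$$Z_t=X_t+\max\Big(z,-\inf_{s\le t}X_s\Big),\qquad t<T:=\inf\{t:Z_t\ge b\}.$$
Define
$$M^\uparrow(z,\cdot)_{ij}=\mathbb E_i\int_0^Te^{-\delta t}\,1\{Z_t\in\cdot,\ J_t=j\}\,dt,\qquad H^\uparrow(z)_{ij}=\mathbb E_i[e^{-\delta T};J_T=j],$$
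and let $m^\uparrow(z)=M^\uparrow(z,[0,b))$.

The *down-leg* from $z\in(0,b]$ is $b$ minus the up-leg of $(-X,J)$ from $b-z$. It defines $M^\downarrow,H^\downarrow,m^\downarrow$ in the same way. When $z$ is omitted, up-legs start at $0$ and down-legs at $b$.

Call a leg *proper* if, started at its reflecting boundary, it ends with positive probability from every phase. Since $Z$ is increasing in $z$, a proper up-leg has $\inf_{z,i}\mathbb P_i(T\le t_0)>0$ for some $t_0$. Its duration therefore has an exponential tail, uniformly in the starting state. The same holds for down-legs.

### 2.2 Exit matrices

The *dual* $(\hat X,\hat J)$ is the MAP with the same Lévy processes in which a transition $j\to i$ has the rate and jump law of the original transition $i\to j$. Put
$$\eta_j=\sum_iq_{ij},\qquad w_t=\exp\int_0^t(\eta_{\hat J_s}-\delta)\,ds .$$
For $0<x<b$ let $\tau=\inf\{t:\hat X_t\notin[x-b,x)\}$. For $0\le z\le b$ define
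$$\begin{aligned}
A(x)_{ij}&=\hat{\mathbb E}_j[w_\tau;\ \tau<\infty,\ \hat X_\tau\ge x,\ \hat J_\tau=i],\\
B(x)_{ij}&=\hat{\mathbb E}_j[w_\tau;\ \tau<\infty,\ \hat X_\tau\le x-b,\ \hat J_\tau=i],\\
N_z(x)_{ij}&=\hat{\mathbb E}_j\int_0^\tau w_t\,1\{z+\hat X_t<x,\ \hat J_t=i\}\,dt .
\end{aligned}$$
Write $N=N_0$, and note that $N_b=0$.

The weight $w$ allows $Q$ to be reducible. If $Q$ is irreducible with stationary vector $\alpha$ and $\delta=0$, these entries are $\alpha_j/\alpha_i$ times the exit probabilities and mean occupation times of the usual time-reversed MAP.

**Theorem 1.** Let $0<x<b$. If the up-leg is proper, then $I-B(x)$ is invertible and, for $0\le z<b$,
$$M^\uparrow(z,[0,x))=N_z(x)+m^\uparrow(z)B(x),\qquad m^\uparrow(z)=\lim_{x\uparrow b}N_z(x)\,(I-B(x))^{-1}.\tag{1}$$
If the down-leg is proper, then $I-A(x)$ is invertible and, for $0<z\le b$,
$$M^\downarrow(z,[x,b])=(N-N_z)(x)+m^\downarrow(z)A(x),\qquad m^\downarrow(z)=\lim_{x\downarrow0}(N-N_z)(x)\,(I-A(x))^{-1}.\tag{2}$$
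In either case the exit matrices are finite, and for the leg concerned
$$H(z)=I+m(z)Q_\delta,\qquad A(x)+B(x)=I+Q_\delta N(x).\tag{3}$$

### 2.3 The stationary law

Take two MAPs, labelled $u$ and $d$, with disjoint phase sets $\mathcal E_u$ and $\mathcal E_d$. Assume that the up-leg of $u$ and the down-leg of $d$ are proper.

The flexible process $(Y,\rho)$ runs an up-leg of $u$, resets the phase with a stochastic matrix $P^\bullet$ on $\mathcal E_u\times\mathcal E_d$, and runs a down-leg of $d$ from $b$. It then resets the phase with a stochastic matrix $P^\circ$ on $\mathcal E_d\times\mathcal E_u$ and starts again from $0$. Overshoots are discarded, as in a finite buffer. For Brownian inputs this is the model of [10].

**Theorem 2.** Let $\delta=0$. Put
$$m_u=\lim_{x\uparrow b}N^u(x)(I-B^u(x))^{-1},\qquad m_d=\lim_{x\downarrow0}N^d(x)(I-A^d(x))^{-1},$$
$$\Omega=(I+m_uQ^u)\,P^\bullet\,(I+m_dQ^d)\,P^\circ .$$
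For a probability vector $\nu$ with $\nu\Omega=\nu$, put $\nu'=\nu(I+m_uQ^u)P^\bullet$ and $\theta=\nu m_u\mathbf 1+\nu'm_d\mathbf 1$. The stationary laws of $(Y,\rho)$ are exactly those given, for $0<x<b$, by
$$\begin{aligned}
\big(\mathbb P(Y<x,\rho=j)\big)_{j\in\mathcal E_u}&=\theta^{-1}\,\nu\,\big(N^u(x)+m_uB^u(x)\big),\\
\big(\mathbb P(Y\ge x,\rho=j)\big)_{j\in\mathcal E_d}&=\theta^{-1}\,\nu'\big(N^d(x)+m_dA^d(x)\big).
\end{aligned}\tag{4}$$
If the stochastic matrix $\Omega$ has a single closed class, the stationary law is unique, and time averages converge to it almost surely from every starting state.

For example, take two arbitrary Lévy inputs. Let $p(x)$ be the probability of leaving $[x-b,x)$ upwards and $e(x)$ the mean exit time. Then
$$\mathbb P(Y\ge x)=\frac{m_up_u(x)+m_dp_d(x)+e_d(x)-e_u(x)}{m_u+m_d},\qquad m_u=\lim_{x\uparrow b}\frac{e_u(x)}{p_u(x)},\quad m_d=\lim_{x\downarrow0}\frac{e_d(x)}{1-p_d(x)}.$$

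Section 4 expresses the exit matrices of every MAP as convergent series in one-sided first-passage kernels. We next give finite matrix expressions.

### 2.4 Matrix formulas

Let $\Lambda(du)$ be the matrix of jump intensities. Its diagonal entries are the Lévy measures. For $i\ne j$, $\Lambda_{ij}$ is $q_{ij}$ times the jump law at $i\to j$. Consider the condition

> **(E+)** $\Lambda([u,\infty))=Ce^{Gu}D$ for $0<u\le b$, for some real matrices $C,G,D$ of sizes $n\times k$, $k\times k$, $k\times n$, where $k\ge0$.

Let **(E−)** be the same condition for $-X$. Condition (E+) allows all matrix-exponential upward jumps and also, for example, uniform jumps on $(0,2b)$. It puts no restriction on downward jumps, variances, drifts or $Q$.

Under (E+), upward jumps occur at finite rate. Delete them from the Lévy process of phase $i$, and call the result $X^{0,i}$. Let $\mathcal E_+$ be the set of phases for which $X^{0,i}$ is not a non-increasing process, and put
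$$\mathcal P=\mathcal E_+\cup\{n+1,\dots,n+k\}.$$
Let $L$ consist of the columns of the $n\times(n+k)$ matrix $[\,I\ \ C\,]$ indexed by $\mathcal P$. For $s\ge0$ define $F_0(s)$ and $F(s)$ by
$$(e^{tF_0(s)})_{ij}=\mathbb E_i[e^{-\delta t+sX_t};\text{ no upward jump by time }t,\ J_t=j],\qquad F(s)=\begin{pmatrix}F_0(s)&-CG\\ D&sI+G\end{pmatrix}.$$

**Theorem 3.** Assume (E+) and that at least one leg is proper. For large $s$, $F(s)^{-1}$ is the Laplace transform of a signed matrix measure $\mathbf W$ on $[0,\infty)$. The rows of $\mathbf W$ indexed by $\mathcal P$ have a right-continuous density $W$, and $W_{\mathcal{PP}}(b)$ is invertible. Put $V(y)=\mathbf W([0,y])$, with $V(y)=0$ for $y<0$. Then
$$\begin{aligned}
A(x)&=L\,W_{\mathcal{PP}}(b)^{-1}W_{\mathcal{PE}}(b-x),\\
N_z(x)&=[V(b)-V(z)]_{\mathcal{EP}}\,W_{\mathcal{PP}}(b)^{-1}W_{\mathcal{PE}}(b-x)-[V(b-x)-V(z-x)]_{\mathcal{EE}},
\end{aligned}\tag{5}$$
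and $B=I+Q_\delta N-A$. Products over an empty index set are zero.

Under (E−), apply Theorems 1 and 3 to $-X$, which exchanges the two legs.

The scale-matrix formulas of [6] write $M^\uparrow(z,dx)$ as a product $\Phi(z)\Psi(dx)$ of finite matrices, plus a term that vanishes on one side of the diagonal $x=z$. The next theorem shows that such a formula forces (E+) or (E−).

**Theorem 4.** Let the up-leg be proper, and fix $c\in(0,b)$. View each row of $M^\uparrow(z,\cdot)$ as a measure on $[0,b)\times\mathcal E$.

(a) The rows with $z\le c$, restricted to $(c,b)\times\mathcal E$, span a finite-dimensional space if and only if (E+) holds.

(b) The rows with $z\ge c$, restricted to $[0,c)\times\mathcal E$, span a finite-dimensional space if and only if (E−) holds.

## 3. Proof of Theorem 1

Write $R_t=\hat X_t-\inf_{r\le t}\hat X_r$. A MAP is a Feller process, hence quasi-left-continuous. We use the following consequence.

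> **(Q)** Let $S$ be $\pm\hat X$, $R$ or $Z$, and let $c>S_0$. Almost surely, $\inf\{t:S_t\ge c'\}$ increases to $\inf\{t:S_t\ge c\}$ as $c'\uparrow c$. In particular, if $S<c$ throughout $[0,t]$, then $\sup_{[0,t]}S<c$.

Indeed, suppose that the limit of these passage times is finite. Either they are eventually constant, or $S$ is almost surely continuous at the limit. In both cases $S\ge c$ there.

We treat two endpoint conventions at once:
$$(\mathcal H,\mathcal I)=\big((-\infty,x),\,[x-b,x)\big)\quad\text{or}\quad(\mathcal H,\mathcal I)=\big((-\infty,x],\,(x-b,x]\big).$$
In Steps 1–3, $\tau$ is the exit time from $\mathcal I$, and the condition in $N_z$ is $z+\hat X_t\in\mathcal H$. We prove (1) with $[0,x)$ replaced by $\mathcal H$, and we drop the arrows.

**Step 1: time reversal.** For fixed $t$ and a nonnegative path functional $\Phi$,
$$\mathbb E_i\big[e^{-\delta t}\,\Phi(X_t-X_{(t-r)-},\,r\le t);\ J_t=j\big]=\hat{\mathbb E}_j\big[w_t\,\Phi(\hat X_r,\,r\le t);\ \hat J_t=i\big].\tag{6}$$
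To see this, consider a phase path $i_0,\dots,i_l$ with holding times $t_0,\dots,t_l$. Its discounted density is
$$e^{-\delta t}\prod_r q_{i_{r-1}i_r}\,\exp\Big(\sum_r q_{i_ri_r}t_r\Big).$$
This is also $w_t$ times the dual density of the reversed phase path. Given the phase path, each Lévy segment has the same law as its reversal. This proves (6).

Under the reversal, $Z_t$ becomes $\max(z+\hat X_t,\ \sup_{r\le t}\hat X_r)$. Similarly,
$$\sup_{s\le t}Z_s=\max\Big(z+\sup_{s\le t}X_s,\ \sup_{u\le s\le t}(X_s-X_u)\Big)$$
becomes $\max(z+R_t,\ \sup_{r\le t}R_r)$. Put
$$\Gamma_t^c=\Big\{z+R_t<c,\ \sup_{r\le t}R_r<c\Big\}.$$
By (Q) and (6),
$$m(z)_{ij}=\hat{\mathbb E}_j\int_0^\infty w_t\,1\{\Gamma^b_t,\ \hat J_t=i\}\,dt,\tag{7}$$
$$M(z,\mathcal H)_{ij}=\hat{\mathbb E}_j\int_0^\infty w_t\,1\Big\{\Gamma_t^b,\ \sup_{r\le t}\hat X_r\in\mathcal H,\ z+\hat X_t\in\mathcal H,\ \hat J_t=i\Big\}\,dt.\tag{8}$$

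**Step 2: splitting (8) at $\tau$.** There are three cases.

*Times $t<\tau$.* By (Q), the supremum and infimum of $\hat X$ on $[0,t]$ lie in $\mathcal I$. A point of $\mathcal H$ exceeds a point of $\mathcal I$ by less than $b$. Hence $\sup_{r\le t}R_r<b$, and $z+\hat X_t\in\mathcal H$ implies $z+R_t<b$. These times contribute exactly $N_z(x)$.

*Times $t>\tau$ with $\hat X_\tau\ge x$.* Here $\sup_{r\le t}\hat X_r\notin\mathcal H$, so there is no contribution.

*Times $t>\tau$ with $\hat X_\tau\le x-b$.* Here $R<b$ on $[0,\tau)$ and $R_\tau=0$. By (Q), $\sup_{r\le\tau}R_r<b$ and $\sup_{r\le\tau}\hat X_r\in\mathcal H$. For $r\ge\tau$ we have
$$\hat X_r\le R_r+x-b .$$
Thus $\Gamma^b_t$ implies both of the other level conditions in (8). Moreover, since $R_\tau=0$, the event $\Gamma_t^b$ is the event $\Gamma^b_{t-\tau}$ for the process restarted at $\tau$. By the strong Markov property and (7), these times contribute $m(z)B(x)$.

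Therefore
$$M(z,\mathcal H)=N_z(x)+m(z)B(x).\tag{9}$$
In particular $N$ is finite. Since $w_t=1+\int_0^t(\eta_{\hat J_s}-\delta)w_s\,ds$, it follows that
$$\sup_{t\le\tau}w_t\ \text{ is integrable},\qquad w_t\to0\ \text{ on }\{\tau=\infty\}.\tag{10}$$
So $A$ and $B$ are finite as well.

**Step 3: the constant $m(z)$.** By (9), $m(z)\ge N_z+m(z)B$ entrywise. Iterating gives
$$\sum_{r\ge0}N_zB^r\le m(z).$$
The matrix $N_0$ has a strictly positive diagonal because $\tau>0$. Hence $\sum_rB^r$ converges, and its sum is $(I-B)^{-1}$.

For a lower bound, let $\tau_0=0$, and let $\tau_{r+1}$ be the first time after $\tau_r$ at which $\hat X-\hat X_{\tau_r}$ leaves $\mathcal I$. By the strong Markov property, $\sum_rN_zB^r$ is the right side of (7) with $\Gamma_t^b$ replaced by the following event:

> For some $r$, we have $\tau_r\le t<\tau_{r+1}$, the first $r$ exits are downward, and $z+\hat X_t-\hat X_{\tau_r}\in\mathcal H$.

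This event contains $\Gamma_t^x$. Indeed, $\hat X_s-\hat X_{\tau_r}\le R_s$ for $s\ge\tau_r$. On $\Gamma^x_t$ all exits up to time $t$ are therefore downward, and the last condition holds. There are only finitely many such exits, since each lowers the path by at least $b-x$.

For $z<x$, let $m_x(z)$ denote $m(z)$ with the buffer size $b$ replaced by $x$. We have shown that
$$m_x(z)\le N_z(x)(I-B(x))^{-1}\le m(z).$$
By (Q) and monotone convergence, $m_x(z)\uparrow m(z)$ as $x\uparrow b$. This proves (1) in both conventions.

**Step 4: the remaining assertions.** Apply the second convention to $-X$, with $b-x$ and $b-z$ in place of $x$ and $z$. Since $-\hat X\in(-x,b-x]$ exactly when $\hat X\in[x-b,x)$, this gives (2).

The first identity in (3) is Dynkin's formula for $J$ at the end of the leg. The second is Dynkin's formula at $\tau$ for the weighted dual chain, whose generator is $Q_\delta^{\mathsf T}$. Its use is justified by (10). ∎

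## 4. Proof of Theorem 2, and a series for general inputs

**Proof of Theorem 2.** By Theorem 1, the phases at the starts of successive up-legs form a Markov chain with transition matrix $\Omega$. Cycles have positive length and finite mean.

Fix a closed class of $\Omega$, its stationary vector $\nu$, and a phase $i$ in the class. The starts of up-legs in phase $i$ are regeneration times. Between two consecutive regenerations, the mean number of up-legs starting in phase $j$ is $\nu_j/\nu_i$. The mean occupation measure of a regeneration interval is therefore
$$\nu_i^{-1}\big(\nu M_u^\uparrow,\ \nu'M_d^\downarrow\big),$$
with total mass $\theta/\nu_i$.

By the cycle formula and the renewal-reward theorem [2, Ch. VI–VII], the normalized measure is stationary. It is also the almost sure limit of time averages once the embedded chain enters this class. By Theorem 1 it equals (4).

From any starting state the embedded chain enters some closed class. Taking expectations of time averages shows that every stationary law is a mixture of the laws just found. These mixtures are exactly the laws (4) with $\nu\Omega=\nu$. ∎

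**A series for the exit matrices.** The following uses the classical alternating-passage argument of Rogozin [14].

Start the dual at $b-x$, so that the interval becomes $[0,b)$. Fix $\gamma>\max(\delta,\max_j\eta_j)$, and first compute all weights with $\gamma$ in place of $\delta$. Define the following weighted kernels on $\mathbb R\times\mathcal E$:

- $\mathfrak p_+$ and $\mathfrak p_-$, for first passage into $[b,\infty)$ and $(-\infty,0)$;
- $\mathfrak a$ and $\mathfrak b$, for upward and downward exit from $[0,b)$;
- $\mathfrak r$ and $\mathfrak g$, the free resolvent and the resolvent killed on exit.

The strong Markov property gives
$$\mathfrak p_+=\mathfrak a+\mathfrak b\mathfrak p_+,\qquad \mathfrak p_-=\mathfrak b+\mathfrak a\mathfrak p_-,\qquad \mathfrak g=(I-\mathfrak a-\mathfrak b)\mathfrak r.$$
Both $\mathfrak p_-\mathfrak p_+$ and $\mathfrak p_+\mathfrak p_-$ have norm less than one, because the weights decay exponentially and a displacement of size $b$ takes positive time. Hence
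$$\mathfrak a=(\mathfrak p_+-\mathfrak p_-\mathfrak p_+)\sum_{r\ge0}(\mathfrak p_-\mathfrak p_+)^r,\qquad \mathfrak b=(\mathfrak p_--\mathfrak p_+\mathfrak p_-)\sum_{r\ge0}(\mathfrak p_+\mathfrak p_-)^r .$$
To return to the rate $\delta$, multiply each of $\mathfrak a,\mathfrak b,\mathfrak g$ on the left by $\sum_{r\ge0}((\gamma-\delta)\mathfrak g)^r$. This follows by expanding $e^{(\gamma-\delta)t}$ in a power series and using the Markov property and monotone convergence. The result is finite by Theorem 1, including at $\delta=0$ and zero drift. Integrating these kernels over the relevant levels and transposing gives $A$, $B$ and $N_z$.

## 5. Proof of Theorem 3

### Step 1: construction of $\mathbf W$

Let $\psi_i$ be the Laplace exponent of $X^{0,i}$. Let $\mathcal E_0$ be the set of phases for which $X^{0,i}$ is compound Poisson without drift, or identically zero.

Write $F(s)=\Delta(s)+\int e^{-su}\Theta(du)$, where $\Theta$ is a finite signed matrix measure on $[0,\infty)$ and $\Delta$ is block diagonal, with the following blocks.

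- For $i\in\mathcal E_+$, take $\Delta_{ii}=\psi_i$. Then $1/\psi_i$ is the transform of the scalar scale function $W_i$. This function is continuous on $[0,\infty)$, and $W_i(0)=0$ when $X^{0,i}$ has unbounded variation [8, Ch. 8].
- For $i>n$, take $\Delta_{ii}=s$. Its inverse is the transform of the constant function $1$.
- For $i\in\mathcal E\setminus(\mathcal E_+\cup\mathcal E_0)$, take $\Delta_{ii}=\psi_i$. Then $-1/\psi_i$ is the transform of the potential measure of the subordinator $-X^{0,i}$. This measure has no atom at $0$, since $|\psi_i(s)|\to\infty$.
- On $\mathcal E_0\times\mathcal E_0$, take the limit of that block of $F_0(s)$ as $s\to\infty$. It is the generator of $J$ killed at rate $\delta$, on leaving $\mathcal E_0$, or at a jump of $X$. It is invertible: otherwise $X$ would stay constant forever from some phase, contradicting properness.

Thus $\Delta^{-1}$ is the transform of a matrix measure $d$, whose atom at $0$ is confined to the block $\mathcal E_0\times\mathcal E_0$. On that block $\Theta(\{0\})=0$. It follows that $(d*\Theta)^{*2}$ has no atom at $0$, so its norm $\int e^{-sy}|\cdot|(dy)$ tends to zero as $s\to\infty$. Hence
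$$\mathbf W=\sum_{r\ge0}(-d*\Theta)^{*r}*d$$
converges in this norm for large $s$. It has transform $F^{-1}$ and satisfies
$$\mathbf W=d-d*\Theta*\mathbf W=d-\mathbf W*\Theta*d .$$

The first identity shows that the rows in $\mathcal P$ have a right-continuous, exponentially bounded density $W$. We extend it by zero to $y<0$.

The second identity shows that, for $j\in\mathcal E\setminus\mathcal E_0$, column $j$ of $\mathbf W$ has no atom at $0$. For such $j$ it also gives $W_{ij}(0)=0$ for $i\in\mathcal P\setminus\{j\}$, and $W_{jj}(0)=W_j(0)$ if $j\in\mathcal E_+$.

The level cannot immediately pass below its starting point in a phase of $\mathcal E_0$. The same is true in a bounded-variation phase of $\mathcal E_+$, where $X^{0,j}_t/t$ tends to a positive drift as $t\downarrow0$. Consequently:

> **(B)** If the level can immediately pass below its starting point in phase $j$, then column $j$ of $\mathbf W(\{0\})$ and column $j$ of $W(0)$ vanish.

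### Step 2: a verification identity

All vectors here are rows. Take $\xi\in\mathbb R^{\mathcal P}$ and $g_0\in\mathbb R^n$, and put $g=g_0\,1_{[0,b-z)}$. Define $h:\mathbb R\to\mathbb R^n$ and $f:\mathbb R\to\mathbb R^k$ by
$$(h,f)(y)=\xi W(y)-\int g(y-u)\,\mathbf W_{\mathcal E,\cdot}(du).\tag{11}$$
These functions are right-continuous, exponentially bounded, and zero for $y<0$. We claim that, for $a\in\mathbb R^n$,
$$(h,f)(b)_{\mathcal P}=aL\quad\Longrightarrow\quad h(b-x)=aA(x)+g_0N_z(x)\quad(0<x<b).\tag{12}$$
The hypothesis says that $h_i(b)=a_i$ for $i\in\mathcal E_+$ and that $f(b)=aC$.

Let $\chi_\varepsilon$ be a smooth probability density supported in $(0,\varepsilon)$. Put $h_\varepsilon(y)=\int h(y+u)\chi_\varepsilon(u)\,du$, and define $f_\varepsilon,g_\varepsilon$ likewise. By right-continuity, these functions converge pointwise and locally boundedly to $h,f,g$.

Let $\mathcal L_0$ be the generator of the weighted dual killed at its first upward jump. It multiplies two-sided Laplace transforms on the right by $F_0(s)$. Transform the mollified version of (11), multiply by $F(s)$, and invert. The term containing $\xi$ is supported in $(-\varepsilon,0)$, so for $y\ge0$
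$$\mathcal L_0h_\varepsilon+f_\varepsilon D=-g_\varepsilon,\qquad f_\varepsilon'+f_\varepsilon G=h_\varepsilon CG .$$
Solving the second equation backwards from $b$ gives
$$f_\varepsilon(y)=f_\varepsilon(b)e^{G(b-y)}-\int_0^{b-y}h_\varepsilon(y+u)\,CGe^{Gu}\,du.\tag{13}$$
By (E+), $\Lambda$ has density $-CGe^{Gu}D$ on $(0,b)$. Thus, for $0\le y<b$,
$$\mathcal L_0h_\varepsilon(y)+\int_{(0,b-y)}h_\varepsilon(y+u)\Lambda(du)+a\Lambda([b-y,\infty))=-g_\varepsilon(y)+r_\varepsilon(y),$$
where $r_\varepsilon(y)=(aC-f_\varepsilon(b))e^{G(b-y)}D$ tends to zero uniformly.

Put $y=b-x$. On $\{\tau<\infty\}$, let $\Xi_\varepsilon=a_{\hat J_\tau}$ if the exit occurs by an upward jump, and let $\Xi_\varepsilon=h_\varepsilon(y+\hat X_\tau)_{\hat J_\tau}$ otherwise. Dynkin's formula, the compensation formula for the exiting upward jump, and (10) give
$$h_\varepsilon(y)_j=\hat{\mathbb E}_j[w_\tau\Xi_\varepsilon;\tau<\infty]+\hat{\mathbb E}_j\int_0^\tau w_t\,(g_\varepsilon-r_\varepsilon)(y+\hat X_t)_{\hat J_t}\,dt.\tag{14}$$
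It remains to find the limit of $\Xi_\varepsilon$ when the exit is not by an upward jump.

- If $y+\hat X_\tau<0$, the limit is $0$.
- If $y+\hat X_\tau=0$, the path passes below $0$ immediately after $\tau$. By the strong Markov property, $\hat J_\tau$ is almost surely a phase covered by (B). So the limit is again $0$.
- If the exit is upward, then $y+\hat X_{\tau-}=y+\hat X_\tau=b$. The passage times of lower levels are smaller than $\tau$ and increase to it. By quasi-left-continuity, $\hat J$ does not jump at $\tau$. On a short interval before $\tau$ there is no switch and no upward jump, yet the level rises to $b$. Hence $\hat J_\tau\in\mathcal E_+$, and the limit is $a_{\hat J_\tau}$.

Dominated convergence in (14) now proves (12).

### Step 3: invertibility and conclusion

Suppose that $\xi W_{\mathcal{PP}}(b)=0$. Apply (12) with $a=0$ and $g_0=0$. It gives $h=0$ on $(0,b)$. Letting $\varepsilon\to0$ in (13) gives $f=0$ there too.

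The transform of $\xi W$ is therefore $O(e^{-sb})$. Multiplying it by $F(s)=O(s^2)$ returns the constant vector $\xi$, padded with zeros. Letting $s\to\infty$ gives $\xi=0$. So $W_{\mathcal{PP}}(b)$ is invertible.

For any $a$ and $g_0$, the hypothesis of (12) now holds with
$$\xi=\big(aL+g_0[V(b)-V(z)]_{\mathcal{EP}}\big)W_{\mathcal{PP}}(b)^{-1}.$$
Comparing (11) with (12) yields (5). The formula for $B$ follows from (3). ∎

## 6. Proof of Theorem 4

We prove (a). Put $S_1=[0,c]$ and $S_2=(c,b)$.

**Sufficiency.** Assume (E+), start in $S_1$, and stop at the first passage above $c$. Consider the discounted law of the stopped state on $[c,b)\times\mathcal E$. By the compensation formula, it consists of atoms at level $c$ and a mixture of rows of the densities $-CGe^{G(\cdot-y)}D$, $y\le c$. All such laws lie in one finite-dimensional space. By the strong Markov property, the restricted potential measures lie in a linear image of that space.

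**Necessity.** Assume that the span is finite-dimensional. Let $\mathcal L$ be the generator of the free MAP minus $\delta$, and let $g\in C_c^\infty(S_2,\mathbb R^n)$ be a column function. Since $g$ vanishes near and below $0$, reflection contributes nothing to Dynkin's formula. Thus
$$\int M^\uparrow(z,dy)\,\mathcal Lg(y)=-g(z).$$
On $S_1$, the function $\mathcal Lg$ equals the continuous function $\varphi_g(y)=\int\Lambda(du)\,g(y+u)$. Hence
$$\int_{S_1}M^\uparrow(z,dy)\varphi_g(y)=-\int_{S_2}M^\uparrow(z,dy)\,\mathcal Lg(y),\qquad z\in S_1.$$

By hypothesis, the right side vanishes for all $z\in S_1$ when $g$ lies in a subspace $\mathcal G$ of finite codimension. For $g\in\mathcal G$, the potential of $1_{S_1}\varphi_g$ therefore vanishes on $S_1$. By the strong Markov property at the entrance time of the closed set $S_1$, it vanishes everywhere. Consequently
$$\mathbb E_i\int_0^{t\wedge T}e^{-\delta s}(1_{S_1}\varphi_g)(Z_s)_{J_s}\,ds=0$$
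for all $t$ and all starting states. Dividing by $t$ and letting $t\downarrow0$ gives $\varphi_g=0$ on $(0,c)$.

So, for $0<y<c$, the rows of $\Lambda(\cdot-y)$ restricted to $S_2$ annihilate $\mathcal G$. For each entry $\lambda$ of $\Lambda$, the translates $\lambda(\cdot-y)|_{S_2}$ thus lie in a finite-dimensional space of distributions.

We finish with the classical Levi-Civita argument. This space is closed, so it contains all derivatives of the translates in $y$. Hence $\lambda,\lambda',\lambda'',\dots$ are linearly dependent on $(c-y,b-y)$, and $\lambda$ has an exponential-polynomial density there. These open intervals cover $(0,b)$. By analyticity, a single exponential polynomial serves on all of $(0,b)$.

Each entry of $\Lambda([u,\infty))$ is then an exponential polynomial on $(0,b]$. Every real matrix of exponential polynomials has the form $Ce^{Gu}D$, so (E+) holds.

**Part (b).** Use the same argument with $S_1=[c,b)$, $S_2=[0,c)$ and test functions supported in $(0,c)$. For sufficiency, the stopped law has additional atoms at level $0$, which add at most $n$ dimensions. For necessity, the intervals $(-y,c-y)$ with $c<y<b$ cover $(-b,0)$. ∎

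## 7. The missing equation at zero drift

We return to the setting and notation of [10]. The input is a Markov-modulated Brownian motion with drift vector $\mu$, drift matrix $\Delta_\mu$ and nonsingular volatility matrix $\Delta_\sigma$. The generator $Q$ is irreducible, with stationary vector $\alpha$ and group inverse $Q^\#$. We take $\delta=0$.

We use the following facts from [10, §§3–4].

- The matrices $U$ and $-\widehat U$ solve $\Delta_\sigma^2X^2+2\Delta_\mu X+2Q=0$. When $\alpha\mu=0$, both $U$ and $\widehat U$ are irreducible conservative generators.
- Let $p_0(y)$ and $p_b(y)$ be the matrices of probabilities of leaving $[0,b]$ at $0$ and at $b$, starting from $y$. Then $P_b=\Delta_\sigma p_0'(0)$ and $\widehat P_b=-\Delta_\sigma p_b'(b)$ are nonsingular. They are determined in [10] for every drift.

Put
$$K=\Delta_\sigma U\Delta_\sigma^{-1}+2\Delta_\sigma^{-2}\Delta_\mu,\qquad\widehat K=\Delta_\sigma\widehat U\Delta_\sigma^{-1}-2\Delta_\sigma^{-2}\Delta_\mu.$$
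Write $\mathcal M_0(x)=M^\uparrow([0,x])$ and $\mathcal M_b(x)=M^\downarrow([0,x])$. The system in [10, Remark 5.8] is
$$\begin{pmatrix}I&e^{Kb}\\ e^{\widehat Kb}&I\end{pmatrix}\begin{pmatrix}P_b\mathcal M_0(x)\\ \widehat P_b\mathcal M_b(x)\end{pmatrix}=-2\int_0^x\begin{pmatrix}e^{Ky}\\ e^{\widehat K(b-y)}\end{pmatrix}dy\ \Delta_\sigma^{-1}.\tag{15}$$

**Theorem 5.** System (15) holds for every drift. If $\alpha\mu=0$ and $\beta=\alpha\Delta_\mu Q^\#$, then also
$$\beta\,\Delta_\sigma P_b\,\mathcal M_0(x)+(b\alpha+\beta)\,\Delta_\sigma\widehat P_b\,\mathcal M_b(x)=-(x^2\alpha+2x\beta).\tag{16}$$
In that case (15) and (16) determine $\mathcal M_0(x)$ and $\mathcal M_b(x)$ uniquely.

**Proof.** Let $\mathcal L=\tfrac12\Delta_\sigma^2\partial^2+\Delta_\mu\partial+Q$. By Itô's formula, the homogeneous Dirichlet problem for $\mathcal L$ on $[0,b]$ has only the zero solution. So every Dirichlet problem for this linear system is solvable, and $\mathcal Lp_0=\mathcal Lp_b=0$.

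For a continuous column function $\varphi$, let $u$ solve $\mathcal Lu=-\varphi$ with $u(0)=u(b)=0$. The function
$$u(y)-p_0(y)\,p_0'(0)^{-1}u'(0)$$
solves the same equation, has zero derivative at $0$, and vanishes at $b$. By Itô's formula, its value at $0$ is $\int M^\uparrow(dy)\varphi(y)$. Together with the symmetric argument at $b$, this gives
$$P_b\int M^\uparrow(dy)\varphi(y)=-\Delta_\sigma u'(0),\qquad\widehat P_b\int M^\downarrow(dy)\varphi(y)=\Delta_\sigma u'(b).$$

Let $\ell$ be any row solution of the adjoint equation
$$\tfrac12\ell''\Delta_\sigma^2-\ell'\Delta_\mu+\ell Q=0.\tag{17}$$
Integration by parts gives $-2\int_0^b\ell\varphi=\ell(b)\Delta_\sigma^2u'(b)-\ell(0)\Delta_\sigma^2u'(0)$. Since $\varphi$ is arbitrary,
$$\ell(0)\Delta_\sigma P_b\mathcal M_0(x)+\ell(b)\Delta_\sigma\widehat P_b\mathcal M_b(x)=-2\int_0^x\ell(y)\,dy.\tag{18}$$

The equations for $U$ and $\widehat U$ give the factorizations
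$$\Delta_\sigma^2s^2+2\Delta_\mu s+2Q=\Delta_\sigma(sI+K)\Delta_\sigma(sI-U)=\Delta_\sigma(sI-\widehat K)\Delta_\sigma(sI+\widehat U).\tag{19}$$
Hence the rows of $e^{Ky}\Delta_\sigma^{-1}$ and $e^{\widehat K(b-y)}\Delta_\sigma^{-1}$ solve (17). Substituting them in (18) gives (15).

If $\alpha\mu=0$, then $\beta Q=\alpha\Delta_\mu(I-\mathbf 1\alpha)=\alpha\Delta_\mu$. So $\ell(y)=y\alpha+\beta$ also solves (17), and (18) gives (16).

For uniqueness, consider the determinant of (19), a polynomial of degree $2n$. The factors containing $U$ and $\widehat U$ supply $n-1$ roots in each open half-plane. Zero is at least a double root, because $\alpha$ and $y\alpha+\beta$ are independent polynomial solutions of (17). This accounts for all roots. By (19), each of $K$ and $\widehat K$ has a simple eigenvalue $0$ and $n-1$ eigenvalues with negative real part.

The span of the solutions used above therefore contains $n-1$ independent solutions decaying at $+\infty$, another $n-1$ decaying at $-\infty$, a nonzero constant solution and a nonconstant linear one. It is the whole $2n$-dimensional solution space of (17).

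By (18), the map $\ell\mapsto(\ell(0),\ell(b))$ is injective on this space, hence onto $\mathbb R^{2n}$. Thus the coefficient matrix of (15)–(16) has rank $2n$. Since $P_b$ and $\widehat P_b$ are nonsingular, the solution is unique. ∎
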